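# Koopman decomposition of all solutions of the periodic Korteweg–de Vries equation

Claude

*Autonomous unpublished manuscript*

## Abstract

A Koopman decomposition expresses a nonlinear evolution as a superposition of fixed spatial patterns, each multiplied by an exponential in time. For the periodic Korteweg–de Vries equation, Parker and Valva obtained one for finite-gap solutions with a sufficiently small theta function. Here the decomposition is proved to converge for every real initial condition in $H^{-1}$, the largest Sobolev space in which the equation is well posed, whatever the amplitude and the number of gaps. Convergence is unconditional and uniform in time, and holds in every $H^s$, $s\ge-1$, containing the initial condition. We then determine how many modes are needed. For data in $H^s$, $s\ge0$, the best model with $N$ exponentials, of the kind produced by dynamic mode decomposition (DMD), has the same error as the best $N$-term Fourier approximation of the initial condition, up to a power of $N$ smaller than $N^{-s}$. For the initial condition $a\sin x$, the logarithm of the number of Koopman modes of amplitude at least $e^{-L}$ has exact order $\sqrt{L/\log L}$.

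> A typical periodic solution of the Korteweg–de Vries equation oscillates with infinitely many basic frequencies, and every integer combination of them is a Koopman frequency. We show that the corresponding plane waves can always be added up, in any order, to recover the solution for all time. We also count those which matter at a given accuracy. Even for a sinusoidal initial wave, their number grows faster than any power of the number of digits required.

## I. Introduction

The Koopman operator [1] trades a nonlinear flow for the linear evolution of functions of the state. Its eigenvalues and modes [2] are what DMD [3] attempts to estimate from data [4]. Partial differential equations for which they can be found exactly are therefore valuable tests. The Burgers equation is the best understood example [5, 6], but its solutions relax to a steady state.

Parker and Valva [7] treated sustained oscillations by turning to the periodic Korteweg–de Vries (KdV) equation. They constructed Koopman eigenfunctions for finite-gap solutions, and expanded $u=2\partial_x^2\log\vartheta$ in a series which converges when the theta function satisfies $0<\vartheta<2$. Finite-gap data are exceptional, and their example $u_0=\sin x$ had to be truncated to a few gaps. They also found that DMD returns a great many eigenvalues near the imaginary axis. This leaves two questions: does the decomposition converge for a general solution, and how many of its terms matter?

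Infinite-gap solutions are described by theta functions of infinite genus [8] and by Birkhoff coordinates [9, 10]. Kappeler and Topalov [11] showed that all $H^{-1}$ solutions are almost periodic in time, which provides a Fourier series but not its convergence. At fixed genus, or for sufficiently smooth data, convergence follows from analyticity and Cauchy estimates, with a loss of derivatives in the second case. The closest results without such a loss concern small data. Kuksin and Perelman [12] proved that the Birkhoff map has a convergent majorant near the origin of $H^s$, $s\ge0$; see [13] for the nonlinear Schrödinger equation. Recently, Baroni, Massetti and Procesi [14] constructed majorant analytic action–angle variables for small, regular KdV data with all gaps open.

In this paper we prove convergence for data of any size, down to $H^{-1}$, with no loss of derivatives (Theorem 1). The main step is to invert the Abel map in an algebra of absolutely convergent Fourier series, with bounds independent of the genus. We then answer the second question for data of finite regularity (Theorem 2) and for analytic data (Theorem 3). To our knowledge these three results are new.

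Section II collects the known facts that we use, and section III defines the decomposition. The Abel map is estimated in section IV and convergence is proved in section V. Modes are counted in section VI, using a lower bound proved in the appendix. Section VII discusses what remains open.

## II. The KdV equation

We keep the normalisation of [7],
$$4\partial_tu=6u\,\partial_xu+\partial_x^3u,\qquad u(x,0)=u_0(x),\qquad x\in\mathbb T=\mathbb R/2\pi\mathbb Z.\tag{1}$$
The mean can be removed by a Galilean transformation. We therefore write $H^s$ for the real distributions of zero mean with $\|u\|_s^2=\sum_{k\ne0}|k|^{2s}|\hat u(k)|^2<\infty$. For sequences, $\|y\|_s^2=\sum_{n\ge1}n^{2s}y_n^2$. Equation (1) is globally well posed in $H^{-1}$ [11] and ill posed below it [15].

The spectrum of $-\partial_x^2-u$ begins at $E_0$ and consists of bands separated by gaps $G_n=[E_n^-,E_n^+]$, $n\ge1$, with lengths $\gamma_n\ge0$ and midpoints $\tau_n$. Put $G_0=\{E_0\}$ and $J=\{n:\gamma_n>0\}$. Let $F(\lambda)$ be half the trace of the monodromy matrix. We use three groups of published results.

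**(F1)** [9–11, 16]. The Birkhoff map $u\mapsto(z_n)_{n\ge1}$ is a homeomorphism from $H^{-1}$ onto the complex sequences with $\sum|z_n|^2/n<\infty$. The band edges are continuous in $u$, and $z_n=0$ exactly when $\gamma_n=0$. The isospectral sets are the tori on which all $|z_n|$ are fixed, and their points are smooth when $J$ is finite. With a suitable orientation, translation by $x$ multiplies $z_n$ by $e^{inx}$, and evolution for time $t$ multiplies it by $e^{i\omega_nt}$, where $\omega_n$ depends only on the torus. For $u\in L^2$,
$$\omega_n=-n^3/4+O(1).\tag{2}$$

**(F2)** [17, 18]. Define $h_n\ge0$ by $\cosh h_n=\max_{G_n}|F|$. Then $\sum h_n^2$ is bounded on bounded subsets of $H^{-1}$. In the variable $\zeta=2\pi\sqrt{\lambda-E_0}$, each band has length at most $\pi$ and the $n$th gap has length at most $2h_n$.

**(F3)** [19, 20]. If $u\in H^s$ with $s\ge-1$, then $\|\gamma\|_s<\infty$. For $u=a\sin x$ with real $a\ne0$, one has $\log(1/\gamma_n)\sim2n\log n$.

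## III. The Koopman operator

Fix $u_0\in H^{-1}$. Its isospectral torus is parametrised by the angles $\theta_n=\arg z_n$, $n\in J$, and we write $u_\theta$ for the corresponding point. The Koopman operator acts on continuous functions on this torus by composition with the flow.

For each finitely supported integer vector $m=(m_n)_{n\in J}$, the function $\varphi_m=e^{im\cdot\theta}$ is an eigenfunction with eigenvalue $i\,\omega\cdot m$. When $J$ is finite these are the eigenfunctions of [7], up to constant phases and relabelling. Put
$$|m|=\sum_n|m_n|,\qquad k(m)=\sum_n nm_n,\qquad c_m=\int\hat u_\theta(k(m))\,e^{-im\cdot\theta}\,d\theta,$$
where $d\theta$ is normalised Haar measure. By the translation rule in (F1), the Fourier coefficients of $\theta\mapsto\hat u_\theta(k)$ vanish unless $k(m)=k$. The Koopman decomposition is therefore the formal series
$$u(x,t)=\sum_m c_m\,e^{ik(m)x}\,\varphi_m(u_0)\,e^{i(\omega\cdot m)t}.\tag{3}$$
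The Koopman modes $c_me^{ik(m)x}$ depend only on the torus, and $c_m=0$ when $k(m)=0$. In general, infinitely many modes share each wavenumber, and it is their sum that must be controlled.

## IV. Koopman eigenfunctions and the Abel map

In this section $J$ is finite, $g=|J|$, and $\|u_0\|_{-1}\le R$ with $R\ge1$. Here and in section V, the constants $c$, $C$ and those implicit in $\asymp$ depend only on $R$. In particular, they do not depend on $g$. Sums and products over gaps run over $J$. The product estimates below are uniform versions of those in [9].

**Lemma 1.** *If $\lambda\in G_j$ and $\lambda'\in G_l$ for distinct $j,l\ge0$, then $|\lambda-\lambda'|\asymp|j^2-l^2|$. Moreover $\sum(\gamma_n/n)^2\le C$.*

*Proof.* As a function of $\zeta$, $F$ is entire of exponential type one. By (F2) it is bounded by $C$ on the real axis, so Bernstein's inequality gives $|dF/d\zeta|\le C$ there. Since $F$ changes by $2$ across a band, each band has $\zeta$-length at least $c$. With (F2) this gives $|\zeta-\zeta'|\asymp|j-l|$ and $\zeta+\zeta'\asymp j+l$, and also $\gamma_n\le Cnh_n$. ∎

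Let $\mathcal U_j$ be the complex $c_0j$-neighbourhood of $G_j$. We take $c_0$ so small that the first assertion of Lemma 1 persists for $\lambda\in\mathcal U_j$. Let $r_l=\sqrt{(\lambda-E_l^-)(\lambda-E_l^+)}$ be the branch holomorphic off $G_l$ and asymptotic to $\lambda$, and put
$$Y_j(\lambda)=\sqrt{\lambda-E_0}\,\prod_{l\ne j}r_l(\lambda).$$
For any points $\nu_l\in G_l$ and any $\lambda\in\mathcal U_j$,
$$\sum_{l\ne j}\left|\log\left|\frac{\lambda-\nu_l}{r_l(\lambda)}\right|\right|\le C\sum_{l\ne j}\frac{\gamma_l/l}{|j-l|}\le C.\tag{4}$$
Each ratio $(\lambda-\nu_l)/r_l(\lambda)$ is positive on $G_j$. Define
$$K_{nj}=\frac{n}{(n+j)(1+|n-j|)}\le\frac1{1+|n-j|}.$$

**Lemma 2.** *Let $P=\alpha\prod_{l\ne n}(\lambda-\nu_l)$ with $\nu_l\in G_l$, and suppose that $P=Y_n$ at some point of $G_n$. Then, for every $j\in J$ and $\lambda\in\mathcal U_j$,*
$$\left|\frac{P(\lambda)}{Y_j(\lambda)}-\delta_{nj}\right|\le CK_{nj}\,\frac{|\lambda-\tau_j|+\gamma_j}{j}.$$

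*Proof.* By (4), $|P/Y_n|\asymp|\alpha|/n$ on $\mathcal U_n$. Hence $|\alpha|\asymp n$ and $P/Y_n$ is bounded there. The Schwarz lemma, on the disc of radius $c_0n$ about the given point, proves the case $j=n$; outside this disc boundedness suffices. For $j\ne n$, (4) gives
$$|P/Y_j|\le\frac{Cn|\lambda-\nu_j|}{j|n^2-j^2|}.\qquad∎$$

We now recall the finite-gap construction [9, 21]. On the curve $y^2=-(\lambda-E_0)\prod r_l^2$, parametrise the real oval over $G_j$ by
$$\lambda=\mu_j(\psi)=\tau_j-\tfrac12\gamma_j\cos\psi,\qquad y=\tfrac12\gamma_j\sin\psi\;Y_j(\lambda).$$
A differential $P\,d\lambda/y$ restricts to $P^{(j)}(\psi)\,d\psi$ on this oval, where $P^{(j)}=(P/Y_j)\circ\mu_j$. The Dirichlet divisor gives coordinates $(\psi_j)\in\mathbb T^J$ on the isospectral torus. Writing $\mu_j=\mu_j(\psi_j)$, the trace formula and the Dubrovin equations for translation read
$$u_\theta(0)=-E_0-\sum_j\gamma_j\cos\psi_j,\qquad\partial_x\psi_j=\frac{2Y_j(\mu_j)}{\prod_{l\ne j}(\mu_j-\mu_l)}.\tag{5}$$

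If $P$ is real and $P^{(j)}$ has zero mean, then $P$ vanishes somewhere in $G_j$. A polynomial of degree less than $g$ is therefore determined by the $g$ means of the $P^{(j)}$. Let $P_n$ be the one whose means are $\delta_{nj}$; it satisfies the hypotheses of Lemma 2. The Birkhoff angles are given by the Abel map,
$$\theta_n=\psi_n+\sum_jb_{nj}(\psi_j),\qquad b_{nj}(\psi)=\int_0^\psi\big(P_n^{(j)}-\delta_{nj}\big).\tag{6}$$
The functions $b_{nj}$ are odd and periodic.

**Lemma 3.** *The Jacobian $\mathsf J$ of (6) is invertible at every real point, and $\|\mathsf J^{-1}\|_{\ell^\infty\to\ell^\infty}\le C$.*

*Proof.* Let $\tilde P_j$ be the polynomial of degree $g-1$ which vanishes at $\mu_l$ for $l\ne j$ and equals $Y_j$ at $\mu_j$. Lagrange interpolation gives $P_n=\sum_j\mathsf J_{nj}\tilde P_j$. Taking means on the $l$th oval shows that $(\mathsf J^{-1})_{jl}$ is the mean of $\tilde P_j^{(l)}$. By Lemma 2 this is $\delta_{jl}+O(K_{jl}\gamma_l/l)$. The row sums are bounded by Cauchy–Schwarz and Lemma 1. ∎

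Thus (6) is a proper local diffeomorphism of $\mathbb R^J$, and so a diffeomorphism. Write its inverse as $\psi=\theta+f(\theta)$, with $f$ periodic.

The sum in (5) is too singular for $H^{-1}$, so we also need the trace formula for an antiderivative of $u$. Let $Q$ be the monic polynomial of degree $g$ for which every $Q^{(j)}$ has zero mean. Then $Q=\prod(\lambda-\nu_l)$ with $\nu_l\in G_l$, and (4) gives
$$|Q/Y_j|\le C(|\lambda-\tau_j|+\gamma_j)/j\quad\text{on }\mathcal U_j.\tag{7}$$
Put $q_j(\psi)=\int_0^\psi Q^{(j)}$, which is odd and periodic, and $V=\sum_jq_j(\psi_j)$. By (5) and the residue theorem,
$$\partial_xV=2\sum_j\frac{Q(\mu_j)}{\prod_{l\ne j}(\mu_j-\mu_l)}=2\sum_j(\mu_j-\nu_j).$$
This differs from $u$ by a constant. The constant vanishes because both functions have zero mean in $x$. Regarding $V$ as a function of $\theta$, we obtain
$$c_m=ik(m)\hat V(m).\tag{8}$$

Finally, the action $|z_n|^2$ is a fixed multiple of $\int_0^{2\pi}\mu_nQ^{(n)}d\psi$ [9]. We may replace $\mu_n$ by $\mu_n-\nu_n$ in this integral, and then (4) gives
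$$|z_n|^2\asymp\frac1n\int_0^{2\pi}(\mu_n-\nu_n)^2d\psi\asymp\frac{\gamma_n^2}{n}.\tag{9}$$

## V. Koopman decompositions

We estimate the modes with a weight that can be chosen freely. Take any $v_n\ge0$ satisfying
$$\sum_n(v_n\gamma_n/n)^2\le R^2.\tag{10}$$
For a small $\delta>0$, to be fixed in terms of $R$, set
$$w_n=\max(e^\delta,\delta v_n),\qquad W(m)=\prod_nw_n^{|m_n|},\qquad\beta_n=w_n\gamma_n/n.$$
Then $\|\beta\|_{\ell^2}\le C$. The functions on $\mathbb T^J$ form a Banach algebra $\mathcal W$ under the norm
$$\|\Phi\|_{\mathcal W}=\sum_mW(m)|\hat\Phi(m)|.$$
For now $J$ remains finite.

The point $\mu_j(\psi)$ lies within $\frac12\gamma_j\sinh|\operatorname{Im}\psi|$ of $G_j$. For each $j$, either $w_j=e^\delta$ or $\beta_j\le\delta R$. We can therefore fix $\sigma\in(0,1)$, depending only on $R$, such that for all $\delta\le\sigma$ the strip $|\operatorname{Im}\psi|\le\log w_j+2\sigma$ is mapped into $\mathcal U_j$. On this strip, $|\mu_j-\tau_j|+\gamma_j\le Cj\beta_j$.

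For a periodic function $\chi$ of one variable, put
$$[\chi]_j=\sum_{p\in\mathbb Z}|\hat\chi(p)|\,(w_je^\sigma)^{|p|}.$$
Lemma 2, (7) and Cauchy's estimates yield
$$[b_{nj}]_j\le CK_{nj}\beta_j,\qquad[q_j]_j\le C\beta_j.\tag{11}$$

The next lemma is the central step. The couplings (11) need not be small, but only boundedly many gaps contribute substantially to them. As in the proof of Wiener's lemma, we localise in the angles of those gaps.

**Lemma 4.** *If $\delta$ is small enough in terms of $R$, then $\|e^{iyf_j}\|_{\mathcal W}\le Ce^{\sigma|y|/2}$ for all $j\in J$ and $y\in\mathbb R$.*

*Proof.* Let $0<r\le\sigma/4$ and $\delta\le r^4/R$. Put $S=\{j:\beta_j>r^4\}$ and $S'=J\setminus S$. Then $|S|\le Cr^{-8}$, and $w_j=e^\delta$ on $S$. Hölder's inequality gives
$$\sum_{j\in S}K_{nj}\beta_j\le C,\qquad\sum_{j\in S'}K_{nj}\beta_j\le C\|\beta\|_{\ell^4(S')}\le Cr^2.\tag{12}$$
Let $\mathcal W'$ be the subalgebra of functions of $\theta_{S'}$ alone.

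Fix $\theta^*\in\mathbb R^J$, and put $f^*=f(\theta^*)$ and $\psi^*=\theta^*+f^*$. Treat $\theta_S=\theta_S^*+\eta$ as a parameter, with $\eta\in\mathbb C^S$ and $|\eta|_\infty<r^2$. We solve
$$f_n+\sum_jb_{nj}(\theta_j+f_j)=0$$
in the form $f=f^*+\xi$, where $\xi_j\in\mathcal W'$ and $\max_j\|\xi_j\|_{\mathcal W'}\le r$. The equation becomes $\mathsf J(\psi^*)\xi=-\mathcal R(\xi)$, with
$$\mathcal R_n(\xi)=\sum_j\Big(b_{nj}(\theta_j+f_j^*+\xi_j)-b_{nj}(\psi_j^*)-b_{nj}'(\psi_j^*)\xi_j\Big).$$

For $j\in S$ the first argument is $\psi_j^*+\eta_j+\xi_j$. By Taylor expansion and (11), the summand has norm at most $Cr^2K_{nj}\beta_j$, and Lipschitz constant in $\xi$ at most $CrK_{nj}\beta_j$.

For $j\in S'$, expand $b_{nj}$ in its Fourier series and use $\|e^{ip(\theta_j+f_j^*+\xi_j)}\|_{\mathcal W'}\le(w_je^r)^{|p|}$. Both the norm and the Lipschitz constant are then at most $CK_{nj}\beta_j$.

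By (12) and Lemma 3, the map $\xi\mapsto-\mathsf J(\psi^*)^{-1}\mathcal R(\xi)$ has norm at most $Cr^2$ and Lipschitz constant at most $Cr$. Fix $r$ so that it is a contraction of the ball of radius $r$. Its fixed point is holomorphic in $\eta$. For real $\eta$ the fixed point is real-valued, so $f^*+\xi=f$ by injectivity of (6).

These local extensions agree on their overlaps, by the identity theorem. Hence $\theta_S\mapsto f_j(\theta_S,\cdot)\in\mathcal W'$ extends holomorphically to $|\operatorname{Im}\theta_S|_\infty<r^2$. Each of its values lies within $r$ of a real constant, so $\|e^{iyf_j}\|_{\mathcal W'}\le e^{r|y|}$ throughout this region.

The Fourier coefficient of $e^{iyf_j}$ with index $m_S$ in the variables $\theta_S$ consequently has $\mathcal W'$-norm at most $e^{r|y|-r^2|m_S|}$. Summing against $e^{\delta|m_S|}$ gives $(C/r^2)^{|S|}e^{r|y|}$, and both $r$ and the bound on $|S|$ depend only on $R$. ∎

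Substitute Lemma 4 into $\chi(\psi_j)=\sum_p\hat\chi(p)e^{ip\theta_j}e^{ipf_j}$, and use $e^{ipf_j}-1=if_j\int_0^pe^{iyf_j}dy$. We obtain
$$\|\chi(\psi_j)\|_{\mathcal W}\le C[\chi]_j,\qquad\chi(\psi_j)-\chi(\theta_j)=f_j\Phi\quad\text{with }\|\Phi\|_{\mathcal W}\le C[\chi]_j.\tag{13}$$
Since $f_n=-\sum_jb_{nj}(\psi_j)$, it follows that
$$\|f_n\|_{\mathcal W}\le C\sum_jK_{nj}\beta_j\le C.\tag{14}$$

We can now remove the restriction on the number of gaps.

**Proposition 5.** *For each $R\ge1$ there are $\delta\in(0,1)$ and $C$ with the following property. If $\|u_0\|_{-1}\le R$ and (10) holds, with $J$ finite or infinite, then*
$$\sum_{k\ne0}\frac1{k^2}\Big(\sum_{k(m)=k}W(m)|c_m|\Big)^2\le C,\tag{15}$$
$$\sum_{|m|\ge2}W(m)|c_m|\le C\|w\gamma\|_{-1/5}^2,\qquad\sum_mW(m)|c_m|\le C\sum_nw_n\gamma_n.\tag{16}$$

*Proof.* Suppose first that $J$ is finite. Introduce the second norm
$$\|\Phi\|_{\mathcal V}^2=\sum_{k\in\mathbb Z}\Big(\sum_{k(m)=k}W(m)|\hat\Phi(m)|\Big)^2.$$
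Then $\|\Phi\|_{\mathcal V}\le\|\Phi\|_{\mathcal W}$, and Young's inequality gives $\|\Phi\Psi\|_{\mathcal V}\le\|\Phi\|_{\mathcal V}\|\Psi\|_{\mathcal W}$. Put $X_j=\|f_j\|_{\mathcal V}$, which is at most $C$ by (14).

Let the functions $\chi_j$ have zero mean. For each fixed $p\ne0$, the exponentials $e^{ip\theta_j}$ have distinct wavenumbers $pj$. Summing over $p$ therefore gives $\|\sum_j\chi_j(\theta_j)\|_{\mathcal V}\le C(\sum_j[\chi_j]_j^2)^{1/2}$. With (13),
$$\Big\|\sum_j\chi_j(\psi_j)\Big\|_{\mathcal V}\le C\Big(\sum_j[\chi_j]_j^2\Big)^{1/2}+C\sum_j[\chi_j]_jX_j.\tag{17}$$

Taking $\chi_j=b_{nj}$ yields
$$X_n\le C\Big(\sum_jK_{nj}^2\beta_j^2\Big)^{1/2}+C\sum_j\frac{\beta_jX_j}{1+|n-j|}.$$
By the inclusion $\ell^{4/3}*\ell^{4/3}\subset\ell^2$ and Hölder's inequality,
$$\|X\|_{\ell^2}\le C+C\|\beta X\|_{\ell^{4/3}}\le C+C\|X\|_{\ell^4}\le C+C\|X\|_{\ell^2}^{1/2}.$$
The left side is finite, so $\|X\|_{\ell^2}\le C$. Taking $\chi_j=q_j$ in (17) now gives $\|V\|_{\mathcal V}\le C$. By (8), this is (15).

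The second bound in (16) follows from (5) and (13), since $[\cos]_n\le Cw_n$. For the first, subtract from (5) the sum $-\sum\gamma_n\cos\theta_n$, which contains only terms with $|m|=1$. By (13) and (14),
$$\sum_{|m|\ge2}W(m)|c_m|\le C\sum_{n,j}n\beta_nK_{nj}\beta_j.$$
Write $\beta_n=n^{-4/5}y_n$, so that $\|y\|_{\ell^2}=\|w\gamma\|_{-1/5}$. The resulting kernel satisfies
$$n^{1/5}K_{nj}j^{-4/5}\le C(nj)^{-4/5}+Cn^{-3/5}(1+|n-j|)^{-1}.$$
It is square summable in $(n,j)$, which proves the bound.

For infinite $J$, define $u^{(N)}$ by setting $z_n=0$ for $n>N$. By (F1), $\|u^{(N)}\|_{-1}\le2R$ for large $N$, and $\gamma_n^{(N)}\to\gamma_n$. The truncated tori lie in one compact set and $u_\theta^{(N)}\to u_\theta$, so $c_m^{(N)}\to c_m$ by dominated convergence.

The action $|z_n|^2$ is the same for all $N\ge n$. Comparing two truncations by (9), and letting one of them tend to $u_0$, gives $\gamma_n^{(N)}\le C\gamma_n$. The finite-gap estimates thus apply to $u^{(N)}$ with the same $v$ and a larger $R$. Fatou's lemma completes the proof. ∎

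**Theorem 1.** *Let $s\ge-1$ and $u_0\in H^s$, with $\|u_0\|_{-1}\le R$. Then*
$$\|u_0\|_s^2\le\sum_{k\ne0}|k|^{2s}\Big(\sum_{k(m)=k}|c_m|\Big)^2\le C(R,s)\,\|\gamma\|_s^2<\infty.\tag{18}$$
*The series (3) converges to the solution in $H^s$, in any order of summation, uniformly for $t\in\mathbb R$ and over the isospectral torus. Moreover, $\sum_m|c_m|<\infty$ if and only if $\sum_k|\hat u_0(k)|<\infty$.*

*Proof.* We may assume $u_0\ne0$. By (F3) we can choose $v_n=n^{s+1}/\|\gamma\|_s$, which satisfies (10). If $n$ is the largest index in the support of $m$, then
$$|k(m)|\le n|m|,\qquad W(m)\ge\delta v_ne^{\delta(|m|-1)}.\tag{19}$$
Hence $|k(m)|^{s+1}\le C(R,s)\|\gamma\|_sW(m)$, and the upper bound in (18) follows from (15).

In particular, each continuous function $\theta\mapsto\hat u_\theta(k)$ has an absolutely convergent Fourier series, and so equals its sum. This gives the lower bound. The squared $H^s$ error of a partial sum is at most the middle expression in (18), restricted to the omitted indices. This tends to zero by dominated convergence.

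If $\hat u_0$ is summable, then $u_0\in L^2$, and (16) with $v=0$ shows that the terms with $|m|\ge2$ are summable. There is at most one term with $|m|=1$ for each wavenumber, so evaluating (3) at $t=0$ shows that these terms are summable too. The converse is immediate. ∎

The modes can be computed without expanding a logarithm, by the separation of variables used for form factors by Smirnov [22]. For finite $J$, set
$$M_{pj}(m)=\int_0^{2\pi}\frac{\mu_j(\psi)^p}{Y_j(\mu_j(\psi))}\exp\Big(-i\sum_nm_n\int_0^\psi P_n^{(j)}\Big)d\psi.$$
Then, for $m\ne0$,
$$c_m=2\,\frac{\det\big(M_{pj}(m)\big)_{p=0,\dots,g-2,\,g}}{\det\big(M_{pj}(0)\big)_{p=0,\dots,g-1}}.$$
Indeed, $d\theta$ is a constant multiple of $\det(\mu_j^p/Y_j(\mu_j))\,d\psi$, with $0\le p<g$. By (5), $u_\theta(0)$ equals $2\sum\mu_j$ up to a constant, and multiplication by $\sum\mu_j$ replaces the exponent $g-1$ in this determinant by $g$. One then integrates column by column. For infinite $J$, $c_m$ is the limit of these ratios along $u^{(N)}$.

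## VI. Dynamic mode decomposition

From now on constants may depend on $u_0$ and $s$. We count modes through the elementary bound
$$\#\{m:W(m)\le Z\}\le Z^q\sum_mW(m)^{-q}=Z^q\prod_{n\in J}\coth\big(\tfrac q2\log w_n\big),\qquad q>0.\tag{20}$$
Weights are used in a similar way for sparse approximation in [23].

The output of DMD is a finite sum of exponentials with fixed spatial profiles. The best accuracy such a model can maintain for all time is
$$\mathcal D_N=\inf_{\zeta_j\in\mathbb C,\ a_j\in L^2(\mathbb T,\mathbb C)}\ \sup_{t\ge0}\Big\|u(t)-\sum_{j=1}^Ne^{\zeta_jt}a_j\Big\|_{L^2},$$
where the $L^2$ norm uses normalised measure. Let $\mathcal F_N$ be the $\ell^2$ norm of $\hat u_0$ after its $N$ largest entries have been deleted.

**Theorem 2.** *If $u_0\in H^s$ with $s\ge0$, then*
$$\mathcal D_N=\mathcal F_N+O(N^{-s-\eta}),\qquad\eta=\frac1{12s+8}.$$
*An error of this size is achieved by $N$ terms of (3).*

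*Proof.* Assume $u_0\ne0$ and take $v_n=n^{s+1/5}/\|\gamma\|_s$. By (16), $\sum_{|m|\ge2}W(m)|c_m|<\infty$.

Let $e_k$, $k>0$, be the unit vectors, and put $e_{-k}=-e_k$ and $\omega_{-k}=-\omega_k$. Set $c_{e_k}=0$ when the corresponding gap is closed, and define
$$\rho_k=\sum_{k(m)=k,\ |m|\ge2}|c_m|.$$
Then (3) at $t=0$, and (19), give
$$\big||c_{e_k}|-|\hat u_0(k)|\big|\le\rho_k,\qquad\sum_{|k|>M}\rho_k\le CM^{-s-1/5}.$$

The product in (20) converges for $q=1/(s+1/6)$. There is thus a set of at most $M$ indices outside which $W(m)\ge cM^{s+1/6}$. Keep these terms of (3), the terms $e_k$ with $|k|\le M$, and the terms $e_k$ belonging to the $N-3M$ largest $|\hat u_0(k)|$. The error is at most
$$\mathcal F_{N-3M}+CM^{-s-1/6}.$$

Conversely, consider a model with finite error. Since $u$ is bounded in $L^2$, we may assume that all $\operatorname{Re}\zeta_j\le0$. By (2), the $\omega_k$ with $|k|>M$ are distinct when $M$ is large. For all but at most $N$ of these $k$, the number $i\omega_k$ is not an exponent of the model.

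For each such $k$, multiply the $k$th Fourier coefficient of the error by $e^{-i\omega_kt}$ and average over $t\ge0$. By (3), the average has modulus at least $|c_{e_k}|-\rho_k\ge|\hat u_0(k)|-2\rho_k$. Cauchy–Schwarz in time, followed by summation over $k$, bounds the error below by
$$\mathcal F_{N+2M}-CM^{-s-1/5}.$$

The $j$th largest entry of $|\hat u_0|$ is $O(j^{-s-1/2})$. For $M\le N/6$, it follows that $\mathcal F_{N-3M}-\mathcal F_{N+2M}\le CM^{1/2}N^{-s-1/2}$. Now choose $M=\lfloor N^{1-2\eta}\rfloor$. ∎

For example, if $|\hat u_0(k)|\asymp|k|^{-b}$ with $b>1/2$, then taking $s$ close to $b-1/2$ gives
$$\mathcal D_N\sim\mathcal F_N\asymp N^{1/2-b}.$$
For such data the nonlinear interactions cost nothing at leading order.

Analytic data behave differently. Let
$$\mathcal N(L)=\#\{m:|c_m|\ge e^{-L}\}.$$

**Theorem 3.** *The following hold as $L\to\infty$.*

*(i) If $\log(1/\gamma_n)\asymp n\log n$ for large $n$, then*
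$$\log\mathcal N(L)\asymp\sqrt{L/\log L}.$$
*This applies to $u_0=a\sin x$ for every real $a\ne0$.*

*(ii) If $\log(1/\gamma_n)\asymp n$ for large $n$, then*
$$c\sqrt{L/\log L}\le\log\mathcal N(L)\le C\sqrt L.$$

*In each case, a number of terms of (3) obeying the same upper bound reproduces $u$ to within $e^{-L}$, uniformly in $x$ and $t$.*

*Proof.* Take $v_n=1/(2n^2\gamma_n)$ for $n\in J$. Then $w_n\gamma_n\asymp n^{-2}$, and (16) gives
$$\sum_mW(m)|c_m|\le C.\tag{21}$$
The terms with $W(m)>2Ce^L$ therefore have total amplitude less than $e^{-L}$. We count the remaining terms by (20), using $\sum_{n\ge1}\log\coth(bn)\le C/b$ for $b>0$.

In case (ii), $\log w_n\ge cn$. The logarithm of the count is at most $C(qL+1/q)$, and we take $q=L^{-1/2}$.

In case (i), $\log w_n\ge cn\log(n+1)$. The factors with $n\le q^{-1/2}$ contribute $O(q^{-1/2}\log(1/q))$ to the logarithm of the product. The others contribute $O(1/(q\log(1/q)))$. Taking $q=(L\log L)^{-1/2}$ proves the upper bound.

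For the lower bounds we apply Proposition 6 of the appendix to the $r$-element subsets $A$ of $[d,2d]\cap\mathbb N$. There are at least $2^r$ of them when $r\le d/2$.

In case (i), its hypotheses hold with $r=\lfloor cd\rfloor$ for small $c$, and it gives $|c_{1_A}|\ge\exp(-Cd^2\log d)$. In case (ii), they hold with $r=\lfloor cd/\log d\rfloor$, and it gives $|c_{1_A}|\ge\exp(-Cd^2/\log d)$. In either case, choose the largest $d$ for which the bound is at least $e^{-L}$. Then $r\asymp\sqrt{L/\log L}$. ∎

For the example $u_0=\sin x$ of [7], the $N$th largest Koopman amplitude therefore satisfies
$$\log\frac1{|c|_{(N)}}\asymp(\log N)^2\log\log N.$$
It decays faster than every power of $N$, but more slowly than $\exp(-N^b)$ for every $b>0$. By contrast, (16) shows that a truncation to $g$ gaps has only $O(L^g)$ modes of amplitude at least $e^{-L}$.

## VII. Discussion

The Koopman decomposition of the periodic KdV equation converges throughout the Sobolev range of well-posedness, in the norm of the initial condition. The function spaces cannot be improved: by (18), the series of absolute values, grouped by wavenumber, belongs to $H^s$ exactly when $u_0$ does.

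The counting results have some limitations. Theorem 2 describes the best exponential model, and does not assert that a particular DMD algorithm finds it. Theorem 3 counts terms of (3). These have distinct eigenvalues when the $\omega_n$ are rationally independent, a property we have not established for $\sin x$. A factor of $\sqrt{\log L}$ separates the bounds in part (ii). The constant in part (i) is also undetermined, and finding it would seem to require control of cancellations for vectors $m$ with entries of both signs.

## Appendix

Here we prove the lower bound used in Theorem 3. Write $1_A$ for the indicator vector of $A$. The idea is that, for these vectors, the classical small-amplitude expansion of KdV [24] is generated by a recursion with positive coefficients. We show that this positivity survives in the presence of a large background wave.

**Proposition 6.** *Suppose $\gamma_n=O(e^{-bn})$ for some $b>0$. There are $c_1>0$ and $d_0$ such that the following holds for $d\ge d_0$. If $A\subset J\cap[d,2d]$, $1\le|A|\le c_1d$, and $\gamma_n\le d^{-7|A|}$ for all $n\in A$, then*
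$$|c_{1_A}|\ge\frac12\prod_{n\in A}\frac{\gamma_n}{2d^4}.$$

*Proof.* Use the weights $v_n=1/(2n^2\gamma_n)$, so that (21) holds, and put $\langle m\rangle=\sum n|m_n|$. For some $\alpha>0$ we have $W(m)\ge e^{2\alpha\langle m\rangle}$. By (2) and (21), the series (3) can be differentiated termwise. Equation (1) holds at every point of the torus, so comparing Fourier coefficients in $\theta$ gives
$$D(m)\,c_m=3k(m)\sum_{m'}c_{m'}c_{m-m'},\qquad D(m)=k(m)^3+4\,\omega\cdot m.\tag{22}$$

For $B\subset A$ and $p$ supported in $J\setminus A$, define
$$U_B(p)=c_{1_B+p}\Big/\prod_{n\in B}(-\gamma_n/2).$$
The norms $\|U\|_{(a)}=\sum_p|U(p)|e^{a\langle p\rangle}$, $a\ge0$, are submultiplicative under convolution. Denote the convolution unit by $\mathbf 1$. With $r=|B|$, (21) gives
$$\|U_B\|_{(2\alpha)}\le C(Cd^2)^r.\tag{23}$$

*Single gaps.* We claim that
$$\|U_{\{n\}}-\mathbf 1\|_{(2\alpha)}\le C/d\qquad(n\in A).\tag{24}$$
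It suffices to prove this uniformly for the truncations $u^{(N)}$ and apply Fatou's lemma. We split the trace formula (5) into two parts and use a different weight for each. Both choices respect (10).

First replace $v_n$ by $n/(2\gamma_n)$. By (13), $\sum_{j\ne n}\gamma_j\cos\psi_j$ still has $\mathcal W$-norm at most $C$. Its part with $m_n=1$ carries the factor $w_n\ge cn/\gamma_n$. Once this factor is removed, that part has norm at most $C\gamma_n/n$.

Next replace $v_n$ by zero. Then $\beta_j\le Cj^{-3}$ for all $j$, and (13) and (14) give
$$\|\cos\psi_n-\cos\theta_n\|_{\mathcal W}\le C\sum_jK_{nj}j^{-3}\le C/n.$$
These two estimates prove (24).

*The recursion.* Take $c_1\le1/2$ and $r\ge2$, and let $k_B=k(1_B)\in[rd,2rd]$. Each $n\in B$ is at most $2k_B/3$, so $\sum_{n\in B}n^3\le\frac49k_B^3$. For large $d$, (2) then gives $k_B^3/2\le D(1_B)\le k_B^3$. Thus
$$\Sigma_B:=\frac{3k_B}{D(1_B)}\quad\text{satisfies}\quad d^{-4}\le\Sigma_B\le Cd^{-2}.$$
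Define positive numbers by
$$T_{\{n\}}=1,\qquad T_B=\Sigma_B\sum_{\emptyset\ne B'\subsetneq B}T_{B'}T_{B\setminus B'}.$$
Retaining a single term at each step shows that $T_B\ge d^{-4r}$.

By (2), $|\omega\cdot p|\le C\langle p\rangle^3$. Consequently, on the set $\langle p\rangle\le\epsilon rd$, with $\epsilon>0$ small and fixed,
$$\Lambda(p):=\frac{3k(1_B+p)}{\Sigma_B\,D(1_B+p)}=1+O\Big(\frac{\langle p\rangle}{rd}\Big).$$
On this set we have $\Lambda(0)=1$ and $|\Lambda(p)|\le\min(2,e^{C_1\langle p\rangle/d})$, and (22) becomes
$$U_B=\Lambda\,\Sigma_B\Big(\sum_{\emptyset\ne B'\subsetneq B}U_{B'}*U_{B\setminus B'}+2U_\emptyset*U_B+Z_B\Big).\tag{25}$$

Here $Z_B$ collects the terms in which $m'$, restricted to $A$, is not the indicator of a subset of $B$. For each such term there is an $n\in A$ with
$$|m_n'|+|m_n-m_n'|\ge1_B(n)+2.$$
Since $w_n\ge cd^{7r-2}$ on $A$, (21) gives, for large $d$,
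$$\|Z_B\|_{(2\alpha)}\le C(Cd^2)^r\,d^{4-14r}\le T_B.$$

*Induction.* Put $\alpha_r=\alpha-C_1r/d$. Let $C_2\ge1$ be at least the constant in (24). Choose $c_1$ so small that $C_1c_1\le\alpha$ and $e^{2C_2c_1}\le3/2$. We show that, for nonempty $B\subset A$,
$$\Delta_B:=\|U_B/T_B-\mathbf 1\|_{(\alpha_r)}\le e^{C_2(2r-1)/d}-1.\tag{26}$$
The case $r=1$ is (24).

For $r\ge2$, the sequence
$$G=\frac{\Sigma_B}{T_B}\sum_{\emptyset\ne B'\subsetneq B}U_{B'}*U_{B\setminus B'}$$
is a convex combination of convolutions of the normalised sequences $U_{B'}/T_{B'}$ and $U_{B\setminus B'}/T_{B\setminus B'}$. The induction hypothesis therefore gives
$$\|G-\mathbf 1\|_{(\alpha_{r-1})}\le e^{C_2(2r-2)/d}-1.$$

On $\langle p\rangle\le\epsilon rd$ we have $\Lambda G-\mathbf 1=\Lambda(G-\mathbf 1)$. The factor $\Lambda$ is absorbed by decreasing the exponent from $\alpha_{r-1}$ to $\alpha_r$. The last two terms of (25) contribute at most $Cd^{-2}(1+\Delta_B)$ to $\Delta_B$.

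On $\langle p\rangle>\epsilon rd$, (23) bounds the contribution to $\Delta_B$ by
$$C(Cd^6)^re^{-\alpha\epsilon rd}\le d^{-2}$$
for large $d$. Altogether,
$$\Delta_B\le e^{C_2(2r-2)/d}-1+Cd^{-2}(1+\Delta_B).$$
Since $\Delta_B$ is finite, this first gives $\Delta_B\le1$, and then gives (26), once $d\ge d_0$.

Finally, (26) implies $\Delta_A\le1/2$. Hence $|U_A(0)|\ge T_A/2\ge\frac12d^{-4|A|}$, which is the assertion. ∎
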